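\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fld}{Fld}
\def\bfZ{{\bf Z}}
\def\calE{{\mathcal E}}
\def\calF{{\mathcal F}}
\def\calM{{\mathcal M}}
\def\vac{|0\rangle}

\begin{document}

\title[The non-Archimedean Extension Theorem]{A Short Proof of the Extension Theorem for Non-Archimedean Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Extension Theorem for vertex algebras over a non-Archimedean Banach ring is derived from the Leibniz rule by a descending induction on the index of the product.
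\end{abstract}

\maketitle

\section{Introduction}

Vertex algebras, which go back to Borcherds \cite{Bo}, are seldom constructed by writing down all of their fields. One writes down a few fields $a(z)=\sum_{n\in\bfZ}a_{(n)}z^{-n-1}$ and appeals to the existence theorem \cite[Proposition 3.1]{FKRW}, \cite[Theorem 4.5]{K1}. It says that the vacuum, translation and locality axioms need only be checked on generators.

Berkovich and Kac \cite{BeK} defined vertex algebras over an arbitrary commutative non-Archimedean Banach ring $K$; a related $p$-adic theory is due to Franc and Mason \cite{FM}. The space of states $V$ is now a Banach $K$-module, and the two finiteness conditions of the ordinary theory turn into limits:
$$
\lim_{n\to+\infty}a_{(n)}v=0\quad(v\in V),\qquad
\lim_{N\to\infty}(z-w)^N[a(z),b(w)]=0 .
$$
Their examples come from the Extension Theorem \cite[Theorem 3.4.1]{BeK}. By this theorem, the axioms pass from a generating family $\calF$ to the closed module of fields obtained from $\calF$ by taking $n$-th products $a_{(n)}b$. The purpose of this note is to give a short self-contained proof of it, in the same generality (Theorem \ref{theor-ext}).

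The difficulty is to show that a field $c$ which is local with two mutually local fields $a$ and $b$ is also local with $a_{(n)}b$ (Dong's Lemma). We obtain this from two rules, valid for all fields. First, the commutator with $c(u)$ is a derivation of each product. Second,
$$
a_{(n)}(zb)=z(a_{(n)}b),\qquad (za)_{(n)}b=z(a_{(n)}b)+a_{(n+1)}b .
$$
So a factor $(z-u)^N$ can be moved inside a product at the cost of products of higher index, and one can argue downward from $n=+\infty$. All the estimates are absorbed by the seminorm $\lim_N\|(z-u)^Nx\|$, which does not see the factor $z-u$.

The first part of the note contains the elementary rules for products (Lemma \ref{lem-rules}) and the induction (Lemma \ref{lem-Dong}). It ends with the observation that the double commutant of $\calF$ with respect to locality is closed, local and stable under products (Lemma \ref{lem-double}). This replaces both the induction over iterated products and the approximation of their limits. In the second part we recall the definition of a vertex $K$-algebra and deduce the theorem. No outside result on vertex algebras is used.

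Let us compare this with earlier proofs. The usual proof of Dong's Lemma appears in Li's paper \cite[Proposition 3.2.7]{L}; see \cite{LZ}, \cite{MN}, \cite{T} for variants. It expands a power of $w-u$ in $w-z$ and $z-u$, applies it to a distribution in three variables, and treats two ranges of terms by different arguments. The proof in \cite[Lemmas 2.8.7 and 2.9.1]{BeK}, the only one we know in the generality of Banach modules, follows this plan. It regroups the distribution in two ways, uses the delta-function for $n<0$, and then passes to the closure. Our formula \eqref{eq-triang} is a relative of Li's expansion. However, we expand the power which is already known to make a commutator small, and then only the leading term has to be examined. No distribution in three variables, delta-function or division into cases is needed. For ordinary fields there are also short proofs by Bakalov (see \cite[\S2.3]{K2}) and Rosellen \cite[\S3.3.8]{R}. They begin by clearing the pole of $a(z)b(w)$ with a power of $z-w$, which is not always possible here (Example \ref{exam-boson}).

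For ordinary fields the rules of Lemma \ref{lem-rules} are standard; in particular, the derivation property is recorded by Lian and Zuckerman \cite[\S2]{LZ}. The hypothesis $a_{(n)}b\to0$ in Lemma \ref{lem-Dong} is the Banach form of weak locality, which Bakalov and Kac \cite[Lemma 2.5]{BaK} showed to be sufficient in the ordinary case. The double commutant is borrowed from the theory of operator algebras, and it plays the role of the maximal local spaces of \cite{L}.

\section{Fields and locality}

\subsection{Banach modules and fields}

We fix a commutative non-Archimedean Banach ring $K$. A {\it Banach $K$-module} $M$ is a $K$-module which is complete for a norm satisfying $\|\lambda m\|\le\|\lambda\|\cdot\|m\|$ and $\|m+m'\|\le\max\{\|m\|,\|m'\|\}$. We take $\|-m\|=\|m\|$, as we may after passing to the equivalent norm $\max\{\|m\|,\|-m\|\}$. Then multiplication by an integer is a {\it contraction}, i.e., it does not increase norms. The bounded $K$-linear operators on $M$, with the operator norm, form a Banach $K$-module $\End(M)$.

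All formal series are required to have bounded coefficients, and carry the supremum norm. With this convention we have Banach $K$-modules
$$
M[[z]]\subset M((z))\subset M[[z^{\pm1}]],
$$
where $M((z))$ consists of the series $\sum_{k\in\bfZ}m_kz^k$ with $m_k\to0$ as $k\to-\infty$. The coefficient of $z^{-1}$ is denoted by $\Res_z$.

Let $V$ be a Banach $K$-module. A {\it field} is a series
$$
a=a(z)=\sum_{n\in\bfZ}a_{(n)}z^{-n-1}\in\End(V)[[z^{\pm1}]]
$$
with $a(z)v\in V((z))$ for all $v\in V$. Equivalently, it is a bounded $K$-linear operator $V\to V((z))$, and $\|a\|$ is the norm of this operator. We write $\calE$ for the Banach $K$-module of all fields. It contains the identity $I_V$. Multiplication by $z$ and $\partial=\partial_z$ are contractions of $\calE$. For $S\in\End(V)$, the map $\ad S:a\mapsto[S,a(z)]$ is an operator on $\calE$ of norm at most $\|S\|$.

Two fields $a$ and $b$ are {\it mutually local} if $\|(z-w)^N[a(z),b(w)]\|\to0$ as $N\to\infty$. This relation is symmetric. A set of fields is {\it local} if any two of its members, equal or not, are mutually local.

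\subsection{Products of fields}

Multiplication by $z-w$ is invertible on $V((z))((w))$. Its inverse is multiplication by $\sum_{j\ge0}w^jz^{-j-1}$, that is, the map
\begin{equation}\label{eq-inverse}
\sum_{k\in\bfZ}f_k(z)w^k\ \mapsto\ \sum_{k\in\bfZ}\Big(\sum_{j\ge0}z^{-j-1}f_{k-j}(z)\Big)w^k .
\end{equation}
The inner sum converges in $V((z))$ and has norm at most $\sup_{l\le k}\|f_l\|$, so this map is a contraction of $V((z))((w))$. By symmetry, $z-w$ has a contracting inverse on $V((w))((z))$ as well.

Let $a,b\in\calE$ and $v\in V$. Applying $a(z)$ to the coefficients of $b(w)v$, we get $a(z)b(w)v\in V((z))((w))$. Likewise $b(w)a(z)v\in V((w))((z))$. For $n\in\bfZ$, the {\it $n$-th product} $a_{(n)}b$ is given by
\begin{equation}\label{eq-product}
(a_{(n)}b)(w)v=\Res_z\,(z-w)^na(z)b(w)v-\Res_z\,(z-w)^nb(w)a(z)v ,
\end{equation}
where $(z-w)^n$ acts on $V((z))((w))$ in the first term and on $V((w))((z))$ in the second.

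\begin{rem}\label{rem-same}
These are the products of \cite[\S2.8]{BeK}. For $n\ge0$, formula \eqref{eq-product} reads $\Res_z(z-w)^n[a(z),b(w)]$, which is the definition given there. For $n=-m-1<0$, the operator $(z-w)^n$ is multiplication by $\sum_{k\ge0}\binom km w^{k-m}z^{-k-1}$ on the first module and by $-\sum_{k<0}\binom km w^{k-m}z^{-k-1}$ on the second. Hence the right side of \eqref{eq-product} is
$$
\sum_{k\ge0}\binom km w^{k-m}a_{(-k-1)}b(w)v+\sum_{k<0}\binom km w^{k-m}b(w)a_{(-k-1)}v .
$$
This is the normally ordered product of $\partial^{(m)}a(w)=\sum_{k\in\bfZ}\binom km a_{(-k-1)}w^{k-m}$ and $b(w)$, applied to $v$, again as in \cite{BeK}.
\end{rem}

\begin{lem}\label{lem-rules}
Let $a,b\in\calE$ and $n\in\bfZ$. Then
\begin{itemize}
\item[(i)] $a_{(n)}b$ is a field, $K$-bilinear in $a$ and $b$, and $\|a_{(n)}b\|\le\|a\|\cdot\|b\|$;
\item[(ii)] $a_{(n)}(zb)=z(a_{(n)}b)$ and $(za)_{(n)}b=z(a_{(n)}b)+a_{(n+1)}b$;
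\item[(iii)] $\partial$ and all $\ad S$, $S\in\End(V)$, are derivations of the $n$-th product;
\item[(iv)] if $a(z)v$ and $b(z)v$ lie in $V[[z]]$, then so does $(a_{(n)}b)(z)v$, and its constant term is $a_{(n)}(b_{(-1)}v)$;
\item[(v)] if $a$ and $b$ are mutually local, then $a_{(m)}b\to0$ as $m\to+\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Both $a(z)b(w)v$ and $b(w)a(z)v$ have norm at most $\|a\|\cdot\|b\|\cdot\|v\|$, and $\Res_z(z-w)^n$ is a $K$-linear contraction from either module to $V((w))$.

(ii) Replacing $b$ by $zb$ inserts the factor $w$ under the residues in \eqref{eq-product}. Replacing $a$ by $za$ inserts the factor $z=w+(z-w)$.

(iii) The operators $\ad S$ and $\partial_z+\partial_w$ obey the Leibniz rule on $a(z)b(w)$ and on $b(w)a(z)$. On both modules, $S$ and $\partial_z+\partial_w$ commute with $z-w$, hence with $(z-w)^n$. It remains to note that $S\Res_z=\Res_zS$ and $\partial_w\Res_z=\Res_z(\partial_z+\partial_w)$.

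(iv) By \eqref{eq-inverse}, $(z-w)^n$ preserves $V((z))[[w]]$ and multiplies the coefficient of $w^0$ by $z^n$. So the first term of \eqref{eq-product} lies in $V[[w]]$ and has constant term $\Res_zz^na(z)b_{(-1)}v=a_{(n)}(b_{(-1)}v)$. Symmetrically, $(z-w)^n$ preserves $V((w))[[z]]$, so the second term is zero.

(v) For $m\ge0$, formula \eqref{eq-product} gives $\|a_{(m)}b\|\le\|(z-w)^m[a(z),b(w)]\|$.
\end{proof}

\subsection{Locality of products}\label{subsec-Dong}

Put $\calM=\calE[[u^{\pm1}]]$ and $t=z-u$. Multiplication by $t$ is a contraction of $\calM$, so the limit
$$
|x|=\lim_{N\to\infty}\|t^Nx\|\qquad(x\in\calM)
$$
exists. It is a non-Archimedean seminorm on the $K$-module $\calM$, it does not increase under multiplication by integers, and
$$
|tx|=|x|\le\|x\| .
$$
For $a,c\in\calE$, set
$$
D_ca=[c(u),a(z)]=\sum_{k\in\bfZ}[c_{(k)},a(z)]u^{-k-1}\in\calM .
$$
Then $\|D_ca\|\le\|c\|\cdot\|a\|$, and {\it $a$ and $c$ are mutually local if and only if $|D_ca|=0$}.

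For $x\in\calM$ and $a,b\in\calE$, we define $a_{(n)}x$ and $x_{(n)}b$ in $\calM$ by taking the product at each power of $u$. The bound of Lemma \ref{lem-rules}(i) still holds, and Lemma \ref{lem-rules}(ii) gives
\begin{equation}\label{eq-shift}
a_{(n)}(tx)=t(a_{(n)}x),\qquad (tx)_{(n)}b=t(x_{(n)}b)+x_{(n+1)}b .
\end{equation}

\begin{lem}\label{lem-Dong}
(Dong's Lemma) Let $a$ and $b$ be fields with $a_{(n)}b\to0$ as $n\to+\infty$. If a field $c$ is local with $a$ and with $b$, then it is local with $a_{(n)}b$ for every $n\in\bfZ$.
\end{lem}

\begin{proof}
Write $D=D_c$ and $x_n=(Da)_{(n)}b$. By Lemma \ref{lem-rules}(iii) for $S=c_{(k)}$,
$$
D(a_{(n)}b)=x_n+a_{(n)}Db .
$$
The first rule in \eqref{eq-shift} gives $|a_{(n)}Db|\le\|a\|\cdot|Db|=0$. Hence $|D(a_{(n)}b)|=|x_n|$, and it suffices to show that $|x_n|\le\varepsilon$ for every $\varepsilon>0$ and every $n$.

Fix $\varepsilon$. The inequality holds for all large $n$, because $|x_n|=|D(a_{(n)}b)|\le\|c\|\cdot\|a_{(n)}b\|$. Suppose it holds for all indices greater than $n$. The second rule in \eqref{eq-shift}, applied $N$ times, gives
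\begin{equation}\label{eq-triang}
(t^NDa)_{(n)}b=t^Nx_n+\sum_{j=1}^N\binom Nj t^{N-j}x_{n+j} .
\end{equation}
Therefore
$$
|x_n|=|t^Nx_n|\le\max\{\|t^NDa\|\cdot\|b\|,\ \varepsilon\} .
$$
Since $\|t^NDa\|\to0$ as $N\to\infty$, we get $|x_n|\le\varepsilon$.
\end{proof}

\subsection{The double commutant}

By a {\it subalgebra} of $\calE$ we mean a $K$-submodule which contains $I_V$ and is stable under all $n$-th products. For $\calF\subset\calE$, let $\langle\calF\rangle$ be the closure of the smallest subalgebra containing $\calF$. In \cite[\S2.9]{BeK} it is called the {\it closed $K$-submodule generated by $\calF$}. The products are continuous by Lemma \ref{lem-rules}(i), so $\langle\calF\rangle$ is the smallest closed subalgebra containing $\calF$.

Let $\calF^\perp$ be the set of fields which are local with every member of $\calF$. It is the common kernel of the continuous seminorms $a\mapsto|D_ca|$, $c\in\calF$. Hence it is a closed $K$-submodule of $\calE$, and it contains $I_V$.

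\begin{lem}\label{lem-double}
If $\calF$ is local, then $\calF^{\perp\perp}$ is a local closed subalgebra containing $\calF$.
\end{lem}

\begin{proof}
Since locality is symmetric, $\calF\subset\calF^{\perp\perp}$. By assumption $\calF\subset\calF^\perp$, whence $\calF^{\perp\perp}\subset\calF^\perp$. Let $a,b\in\calF^{\perp\perp}$. Then $b\in\calF^\perp$, so $a$ and $b$ are mutually local, and $a_{(n)}b\to0$ by Lemma \ref{lem-rules}(v). Every $c\in\calF^\perp$ is local with $a$ and $b$, hence with $a_{(n)}b$ by Lemma \ref{lem-Dong}. Thus $a_{(n)}b\in\calF^{\perp\perp}$.
\end{proof}

The following example is not needed for the proof. It shows that poles of infinite order occur already for the free boson.

\begin{exam}\label{exam-boson}
Let $K=\bfZ_p$, and let $V$ be the completion of $K[y_1,y_2,\ldots]$ for the maximum norm on coefficients. Define a field $a$ by $a_{(0)}=0$ and $a_{(k)}=k\,\partial/\partial y_k$, $a_{(-k)}=y_k$ for $k>0$. Then
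$$
[a(z),\partial^{(m)}a(w)]=(m+1)\sum_{k\in\bfZ}\binom k{m+1}z^{-k-1}w^{k-m-1} .
$$
It follows that $a$ is local with itself and that $a_{(n)}\partial^{(m)}a=n\,\delta_{n,m+1}I_V$ for $n\ge0$. Since $\partial^{(m)}a=a_{(-m-1)}I_V$, the field $b=\sum_{m\ge0}p^m\partial^{(m)}a$ lies in $\langle\{a\}\rangle$, and so it is local with $a$. But $a_{(n)}b=np^{n-1}I_V\ne0$ for all $n\ge1$. Therefore no power of $z-w$ annihilates $[a(z),b(w)]$.
\end{exam}

\section{Vertex $K$-algebras}

\subsection{The definition}

Following \cite[\S3.1]{BeK}, we suppose from now on that $K$ and $V$ have no $\bfZ$-torsion and that $V$ has no $K$-torsion. These conditions belong to the definition, and our argument makes no use of them. Fix a vector $\vac\in V$ and an operator $T\in\End(V)$. For $a\in\calE$, put $fs(a)=a_{(-1)}\vac$. The {\it $K$-saturation} of a submodule $U\subset V$ is the set of $v\in V$ such that $\lambda v\in U$ for some nonzero $\lambda\in K$.

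\begin{defin}\label{def-vertex}
(\cite[Definition 3.1.1]{BeK}) Suppose that $T\vac=0$. A closed $K$-submodule $\Fld(V)\subset\calE$ containing $I_V$ makes $V$ a {\it vertex $K$-algebra}, with vacuum vector $\vac$ and translation operator $T$, if
\begin{itemize}
\item[(V.1)] every $a\in\Fld(V)$ satisfies $a(z)\vac\in V[[z]]$;
\item[(V.2)] every $a\in\Fld(V)$ satisfies $[T,a(z)]=\partial a(z)$;
\item[(V.3)] $\Fld(V)$ is local;
\item[(V.4)] $\Fld(V)$ is stable under the $n$-th products, $n\in\bfZ$;
\item[(V.5)] the submodule $V'=fs(\Fld(V))$ has dense $K$-saturation in $V$.
\end{itemize}
\end{defin}

\subsection{The Extension Theorem}

Let $\calF$ be an arbitrary set of fields. Denote by $V_\calF$ the smallest $K$-submodule of $V$ which contains $\vac$ and is stable under the operators $a_{(n)}$, $a\in\calF$, $n\in\bfZ$. Consider the conditions
\begin{itemize}
\item[(E.1)] $T\vac=0$, and every $a\in\calF$ satisfies $a(z)\vac\in V[[z]]$;
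\item[(E.2)] every $a\in\calF$ satisfies $[T,a(z)]=\partial a(z)$;
\item[(E.3)] $\calF$ is local;
\item[(E.4)] $V_\calF$ has dense $K$-saturation in $V$.
\end{itemize}

\begin{theor}\label{theor-ext}
(\cite[Theorem 3.4.1]{BeK}) If (E.1)--(E.4) hold, then $\Fld(V)=\langle\calF\rangle$ makes $V$ a vertex $K$-algebra with vacuum vector $\vac$ and translation operator $T$.
\end{theor}

\begin{proof}
The module $\langle\calF\rangle$ is a closed subalgebra, so it contains $I_V$ and satisfies (V.4). Consider the three sets
$$
\{a\in\calE\mid a_{(n)}\vac=0\ \text{for all}\ n\ge0\},\qquad
\{a\in\calE\mid(\ad T-\partial)a=0\},\qquad
\calF^{\perp\perp} .
$$
The first two are cut out by bounded $K$-linear maps which vanish on $I_V$. They are therefore closed subalgebras, by Lemma \ref{lem-rules}(iv) and (iii) respectively, and they contain $\calF$ by (E.1) and (E.2). The third is a local closed subalgebra containing $\calF$, by (E.3) and Lemma \ref{lem-double}. Hence all three contain $\langle\calF\rangle$, which proves (V.1), (V.2) and (V.3).

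Finally, $V'$ contains $\vac=fs(I_V)$. For $a\in\calF$ and $b\in\langle\calF\rangle$, Lemma \ref{lem-rules}(iv) gives $a_{(n)}fs(b)=fs(a_{(n)}b)\in V'$. Thus $V_\calF\subset V'$, and (V.5) follows from (E.4).
\end{proof}

\begin{thebibliography}{FKRW}

\bibitem[BaK]{BaK} B. Bakalov and V. G. Kac, {\it Field algebras}, Int. Math. Res. Not. (2003), no.~3, 123--159; arXiv:math/0204282.

\bibitem[BeK]{BeK} V. G. Kac (joint work with V. G. Berkovich), {\it Non-Archimedean vertex algebras}, arXiv preprint, April 2023.

\bibitem[Bo]{Bo} R. E. Borcherds, {\it Vertex algebras, Kac--Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. U.S.A. {\bf 83} (1986), 3068--3071.

\bibitem[FKRW]{FKRW} E. Frenkel, V. Kac, A. Radul and W. Wang, {\it $W_{1+\infty}$ and $W(gl_N)$ with central charge $N$}, Comm. Math. Phys. {\bf 170} (1995), 337--357.

\bibitem[FM]{FM} C. Franc and G. Mason, {\it $p$-adic vertex operator algebras}, arXiv:2207.07455.

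\bibitem[K1]{K1} V. G. Kac, {\it Vertex algebras for beginners}, 2nd ed., University Lecture Series {\bf 10}, Amer. Math. Soc., 1998.

\bibitem[K2]{K2} V. G. Kac, {\it Introduction to vertex algebras, Poisson vertex algebras, and integrable Hamiltonian PDE}, arXiv:1512.00821.

\bibitem[L]{L} H. Li, {\it Local systems of vertex operators, vertex superalgebras and modules}, J. Pure Appl. Algebra {\bf 109} (1996), 143--195.

\bibitem[LZ]{LZ} B. H. Lian and G. J. Zuckerman, {\it Commutative quantum operator algebras}, arXiv:q-alg/9501014.

\bibitem[MN]{MN} A. Matsuo and K. Nagatomo, {\it On axioms for a vertex algebra and the locality of quantum fields}, arXiv:hep-th/9706118.

\bibitem[R]{R} M. Rosellen, {\it A course in vertex algebra}, arXiv:math/0607270.

\bibitem[T]{T} M. Tuite, {\it Vertex algebras according to Isaac Newton}, arXiv:1702.02902.

\end{thebibliography}

\end{document}
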